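\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\nb}{\bar\nabla}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}

\title{The KdV property for a class of\\ third order evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The conservation laws of a scalar evolution equation of even order have bounded order. In odd order the $KdV$ equation has an infinite sequence of them, and it is natural to ask how many conservation laws force such a sequence. We consider this question for the equations
\begin{equation}\label{eq}
u_t=f(x,u,u_x)u_{xxx}+g(x,u,u_x,u_{xx}),\qquad f\ne0 .
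\end{equation}
Wang [W] assigned a \emph{weight} to each conservation law of (\ref{eq}). In classical terms the weight is $2m-1$, where $m$ is the least order of a density. Densities may depend on $t$ and $x$. His main theorem gives a necessary condition for the existence of a law of positive weight, and he made a conjecture in two parts.

\medskip
(A) \emph{A nonlinearizable equation with laws of weights $-1$, $1$, $3$ has exactly one law of each weight $5,7,9,\dots$}

(B) \emph{Two laws of distinct weights $\ge1$ imply the KdV property, that is, the existence of laws of infinitely many weights.}
\medskip

Normal forms for equations with laws of low order are given in [F] and [PS]. The symmetry approach [SS], [MSS] derives integrability conditions from laws of sufficiently high order. It has produced complete lists of integrable equations when $f=1$ [MS1], and when the equation is Hamiltonian with respect to $D_x$ [MS2]. These lists do not cover all of (\ref{eq}), and the method does not supply the conditions they assume from laws of low weight.

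In this paper we replace Wang's necessary condition by a necessary and sufficient one, and we settle both parts of the conjecture.

\medskip
\emph{An equation (\ref{eq}) has the KdV property as soon as it has laws of three distinct weights, or of two distinct weights $\ge3$. Part} (A) \emph{is true. Part} (B) \emph{is false: the set of weights can be exactly $\{1,3\}$, or exactly $\{1,5\}$.}
\medskip

So neither hypothesis of the first sentence can be lowered. We do not decide whether a single law of weight $\ge7$ is enough.

Everything is analytic, and local near a generic point. We allow complex changes of variables. This is harmless, since the real and imaginary parts of a law of a real equation are laws. Linearizability refers to point transformations, and laws of a given weight are counted modulo those of lower weight.

In section 1 we write (\ref{eq}) as a flow of curves, using vector fields in the manner of [WE]. We then expand the second variation of a law, which is the method of formal conservation laws of [SS], [MSS], but we keep the error term that matters in low weight. Section 2 gives the normal form, the integrability conditions and three lemmas on model equations. The theorem is proved in section 3. Section 4 contains the counterexamples.

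\section{Structure equations}

Until section 3.5 we let the right side $F$ of (\ref{eq}) depend on $t$ as well. Put $ds=f^{-1/3}dx$ and $\p=f^{1/3}D_x$. Densities are taken with respect to $ds$. A function in the image of $\p$ is \emph{exact}, and $\equiv$ means equality modulo exact functions. An exact function is affine in its highest derivative, and the kernel of $\p$ consists of the functions of $t$.

In place of $D_t$ we may use any $D=D_t+\tau\p$. We call the choice of $\tau$ the \emph{gauge}. If $[D,\p]=-\mu\p$ and $\LL=D+\mu$, then $\rho$ is a conserved density iff $\LL\rho\equiv0$. We may also \emph{rescale}, that is, multiply $ds$ by a function of $t$ and change $t$ accordingly. When $\mu$ is a function of $t$, a rescaling makes it $0$.

Let $y=(x,u)$, let $v(t,y,u_x)$ be a coordinate replacing $u_x$, and put $v_j=\p^jv$. The \emph{order} of a function is the largest $j$ such that it involves $v_j$. Thus a law of order $n\ge1$ has weight $2n+1$. We regard $X=\p y$ as a vector field on the $y$ plane depending on $t$ and $v$. A prime denotes $\p/\p v$, so that $\p\phi=\phi'v_1+X\phi$ for $\phi$ of order $0$.

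\begin{proposition}
Suppose there is a law of order $n\ge1$. Then $v$ and the gauge can be chosen so that every law of positive order $j$ has leading term $\lambda(t)v_j^2$, and
\begin{align*}
Dy&=X'v_2-\tfrac12X''v_1^2-Hv_1+T,\qquad H=[X,X'],\\
V=Dv&=v_3+B_3v_1^3+B_2v_1^2+bv_1+g,\qquad \mu=C_3v_1^3+C_2v_1^2+c,
\end{align*}
with coefficients of order $0$. (The letter $g$ has this meaning from now on.) If $\p_t$ is included in the vector field $T$, then
\begin{gather}
-\tfrac12X'''=B_3X'+C_3X,\qquad -\tfrac32[X,X'']=B_2X'+C_2X,\label{st1}\\
T'=bX'+[X,H],\qquad [X,T]=gX'+cX.\label{st2}
\end{gather}
\end{proposition}

\pf Let $\gamma$ be the characteristic of the law, and let a star denote the Fr\'echet derivative. Put $S\,ds=\frac12\delta u\,\gamma_*(\delta u)\,dx$. Linearizing $D_t\gamma+F_*^\dagger\gamma=0$ gives
\begin{equation}\label{hess}
(\LL S)\,ds\equiv-\tfrac12\gamma F_{**}(\delta u,\delta u)\,dx .
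\end{equation}
After integration by parts, the right side contains $(D_x^i\delta u)^2$ only for $i\le2$. If $\Gamma$ is the leading coefficient of $\gamma_*$, the terms with $i=n+2$ give
\[3D_x\log\Gamma=2F_{u_{xx}}/f+(2n-1)D_x\log f .\]
So $\Gamma$ has order $0$ and $F$ is quadratic in $u_{xx}$. We may therefore choose $v$ so that the leading term of the law is $v_n^2$, and a gauge in which $Dy=X'v_2+T_2v_1^2+T_1v_1+T$. Now $[D,\p]y=-\mu X$ reads
\begin{align*}
VX'+\mu X={}&X'v_3+\big((X''+2T_2)v_1+H+T_1\big)v_2+T_2'v_1^3\\
&+(T_1'+[X,T_2])v_1^2+(T'+[X,T_1])v_1+[X,T].
\end{align*}
Adding multiples of $X$ to $T_2,T_1,T$, we remove from $\mu$ the terms with $v_2$ and the term linear in $v_1$. It remains to show that $V_{v_2}=0$.

We allow formal series $\sum_{i\le i_0}\phi_i\p^i\delta u$ as variations. The derivation $\hat\delta\phi=\delta\phi+\frac13(\p\phi)\p^{-1}\delta\log f$ commutes with $\p$. The variation $\psi=\hat\delta v$ is an invertible operator of order one applied to $\delta u$, and
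\begin{gather*}
\hat\delta y=\big(X'\p^{-1}-(v_1X''+H)\p^{-2}+\cdots\big)\psi,\\
D\psi=\hat\delta V-v_1\p^{-1}\hat\delta\mu=\Big(\p^3+\sum_{i\le2}a_i\p^i\Big)\psi,\qquad a_2=V_{v_2}.
\end{gather*}
Write $\phi\psi_i^2$ for the self-adjoint operator $(-\p)^i\phi\,\p^i$, $i\in\mathbb Z$. Then
\[S\equiv\lambda(\psi_n^2-r_1\psi_{n-1}^2+r_2\psi_{n-2}^2-\cdots),\]
and the coefficient of $\psi_{n+1}^2$ in (\ref{hess}) gives $3\p\lambda=2a_2\lambda$. Hence $a_2=0$, and then $\p\lambda=0$ for every law of positive order. \done

For a law of order $n\ge1$ we put $k=n-\frac12$ and $\kappa=\dot\lambda/2\lambda$. The formulas above give
\begin{gather*}
a_1=V_{v_1},\qquad a_0=V'-v_1\mu_{v_1},\\
a_{-2}=-(v_1X''+H)V+v_1\p(\mu'-\p\mu_{v_1})-v_1X'\mu .
\end{gather*}

\begin{proposition}
Let $\omega=dx\wedge du$. For a law of order $n\ge2$,
\begin{gather}
\tfrac32\p r_1=k(\p a_1-\mu)+a_0+\kappa,\label{c1}\\
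\CC:=\tfrac32(Dr_1+2\mu r_1+a_1\p r_1)+3a_{-2}\equiv-\tfrac94\delta_{n2}\,\gamma\,\omega(X,X'')/\lambda .\label{c2}
\end{gather}
If there is a law of weight $-1$, then $\omega(X,X'')=0$.
\end{proposition}

\pf Integration by parts gives
\begin{multline}\label{rec}
\LL(r\psi_i^2)\equiv3(\p r)\psi_{i+1}^2\\
+\big[Dr-\p^3r-a_1\p r+\big((2i-1)(\p a_1-\mu)+2a_0\big)r\big]\psi_i^2+\cdots .
\end{multline}
For $r=1$ the next coefficient is $-2a_{-2}$ plus an exact function.

Put $\Pi=\frac12F_{u_{xx}u_{xx}}-f_{u_x}$. The top term on the right of (\ref{hess}) is $-\gamma\Pi(\delta u_{xx})^2dx$. Modulo exact terms and terms of order $0$, we have $F\,dx=\Pi u_{xx}^2dx$, and also $F\,dx=\omega(X,Dy)\,ds=-\frac32\omega(X,X'')v_1^2ds$. So this top term is $\frac32\gamma\,\omega(X,X'')\psi_1^2ds$. The coefficients of $\psi_n^2$ and $\psi_{n-1}^2$ now give (\ref{c1}) and (\ref{c2}). For a law of weight $-1$, $S$ starts with $\psi_{-1}^2$, so $\LL S$ has no term $\psi_1^2$. \done

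\section{Conservation laws}

\subsection{Normal form and integrability conditions}

We work under one of the following hypotheses.

\medskip
(i) There are two laws, of orders $1\le n_1<n_2$.

(ii) There are a law of weight $-1$ and a law of order $n\ge1$.
\medskip

We use the following rule throughout; compare [MS1, Lemma 1]. If $\rho$ has order $j\ge1$, then $\LL\rho$ is equivalent to a cubic in $v_{j+1}$ with leading coefficient $\frac12\rho_{v_jv_jv_j}$. If $\phi$ has order less than $j$, then $\LL(\phi v_j^2)\equiv3(\p\phi)v_{j+1}^2$ plus terms of order at most $j$.

\begin{proposition}
Under {\rm(i)} or {\rm(ii)} we may assume
\[Dv=v_3+\epsilon v_1^3+bv_1+g,\qquad \mu=c,\qquad \epsilon\in\{0,-\tfrac12\}.\]
The vector field $Z=X''+2\epsilon X$ is independent of $v$ and commutes with $X$. Under {\rm(ii)}, $Z=0$.
\end{proposition}

\pf For $n\ge2$, (\ref{c1}) gives $B_3'=(k+3)C_3$ and $B_2'=(k+2)C_2$. For $n\ge3$, the coefficient of $v_2^2$ in $\CC$ gives $3kXB_3=-2C_2$. For $n=1$, the coefficients of $v_1^5$ and $v_1^4$ in $\LL\rho$ give $B_3'=2C_3$ and $3XB_3+4B_2'=6C_2$.

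Under (ii), $X''=-2\epsilon X$ for some function $\epsilon$. Then (\ref{st1}) gives $B_3=\epsilon$ and $C_3=\epsilon'$, so $\epsilon'=0$. Next it gives $B_2=0$ and $C_2=3X\epsilon$, so $X\epsilon=0$.

Under (i), take $k=n_2-\frac12$. We get $C_3=0$, $B_3=\epsilon(t,y)$ and $C_2=-\frac32\nu e$, where $e=X\epsilon$ and $\nu$ is a positive constant. From $X'''=-2\epsilon X'$ we find $(\p_v^2+2\epsilon)[X,X'']=-4e'X'-2eX''$. Substitute (\ref{st1}) and apply both sides to $\epsilon$:
\[\big((2k+6)\nu+2\big)ee''+\big((k+4)\nu+4\big)e'^2+2\nu\epsilon e^2=0 .\]
If $\epsilon\ne0$, then $e$ is a combination of $1$ and $\exp(\pm\sqrt{-2\epsilon}\,v)$. The extreme terms show that $e'=0$, and then $e=0$. So $\epsilon=\epsilon(t)$ and $C_2=B_2'=0$.

Now $[X,Z]=-\frac23B_2X'$, so $B_2=0$ if $Z=0$. Otherwise a \emph{shift} $v\to v+\phi(t,y)$ with $3Z\phi=2B_2$ removes $B_2$. Finally we scale $v$ to normalize $\epsilon$. \done

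In this normal form $\gamma\,\omega(X,X'')\equiv Z\rho$. For $p,q$ of order $0$, integration by parts gives
\begin{align}
\LL q\equiv{}&\tfrac12(q'''+2\epsilon q')v_1^3+\tfrac32(Xq''-X''q)v_1^2\notag\\
&+(X^2q'-XX'q-Hq+bq')v_1+Tq+gq'+cq,\notag\\
\LL(pv_1^2)\equiv{}&3(\p p)v_2^2+(Dp-\p^3p+p\,\p b-b\,\p p-cp)v_1^2\label{tab}\\
&-\tfrac32\epsilon(\p p)v_1^4+2pv_1\p g,\notag\\
\LL(v_1^4)\equiv{}&12v_1v_2^3+3(\p b-c)v_1^4+4v_1^3\p g,\notag\\
\LL(v_2^2)\equiv{}&6\epsilon v_1v_2^3+3(\p b-c)v_2^2+2v_2(v_1\p^2b+\p^2g-v_1\p c).\notag
\end{align}

\begin{proposition}
For each law of order $n\ge1$ there is a function $\chi(t,y)$ with
\begin{equation}\label{e1}
g'=X(b+\chi)+kc-\kappa+\tfrac34\delta_{n1}Zq .
\end{equation}
Put $h=(k+1)b+\chi$. For $n=1$ and $n=2$ the densities are, respectively,
\begin{gather*}
\rho\equiv\lambda(v_1^2+q),\qquad q''+2\epsilon q=-2b-\tfrac43\chi,\\
\rho\equiv\lambda\big(v_2^2-\tfrac\epsilon2v_1^4-\tfrac23hv_1^2+\nu(t)v_1^2+q\big),
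\end{gather*}
with $q$ of order $0$. For $n\ge2$ we have $b'''+8\epsilon b'=0$ and
\begin{equation}\label{e3}
c''+2\epsilon k(kc-\kappa)+\tfrac{k+1}2X(b''+8\epsilon b+4\epsilon\chi)=Zb+\theta Zh,
\end{equation}
where $\theta=1$ if $n=2$ and $\theta=\frac12$ if $n\ge3$.
\end{proposition}

\pf For $n=1$, use the coefficients of $v_1^3$ and $v_1^2$ in $\LL\rho$. For $n\ge2$, (\ref{c1}) gives $\frac32r_1=3k\epsilon v_1^2+h$ and (\ref{e1}). The form of $\rho$ for $n=2$ comes from the terms $v_2^3$ and $v_2^2$ in (\ref{tab}). Finally
\[\CC\equiv(\LL+c)(3k\epsilon v_1^2+h)+a_1\p(b+\chi)+3a_{-2},\]
and the last two conditions are the coefficients of $v_1^3$ and $v_1^2$ in (\ref{c2}). \done

A change of gauge by $\tau(t,y)$ replaces $b,c,\chi$ by $b+\tau$, $c+X\tau$, $\chi-(k+1)\tau$. Under (i), the two equations (\ref{e1}) give
\begin{equation}\label{two}
(n_2-n_1)c=X(\chi_1-\chi_2)+\kappa_2-\kappa_1+\tfrac34\delta_{n_11}Zq .
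\end{equation}
Differentiate the second equation (\ref{st2}) twice in $v$ and use (\ref{e1}). If $n\ge2$ or $Z=0$, the result is
\begin{multline}\label{key}
[Z,T]=\big(X'(\chi-b)+(k+2)c'\big)X'+\big(X(b+2\chi)+(2k+1)c-2\kappa\big)X''\\
+(c''+2\epsilon c)X-b'H-3[X',[X,H]].
\end{multline}
Note also that $[Z,T]'=(Zb)X'$.

\subsection{Model equations}

Here $s=x$. We take the following fact from the literature. \emph{Each of the equations
\begin{align}
v_t&=v_3+(c_1v+c_2v^2)v_1,\label{gar}\\
v_t&=v_3-\tfrac12v_1^3+(c_1e^{2v}+c_2e^{-2v})v_1,\label{exp}\\
u_t&=u_3-\frac{3u_1u_2^2}{2(u_1^2-4)}-\tfrac32\wp(u)u_1(u_1^2-4),&u_1&=e^v+e^{-v},\label{cd}\\
u_t&=u_3-\frac{3u_2^2}{2u_1}-\frac{a(u)}{u_1},&u_1&=e^v,\label{kn}
\end{align}
where $c_1,c_2$ are constants, $\wp_{uuu}=12\wp\wp_u$ and $a^{(5)}=0$, has for every $n\ge1$ a conserved density of order $n$ in $v$ that does not involve $t$ or $x$.}

See [MGK] for (\ref{gar}). For the Calogero--Degasperis equations (\ref{exp}), (\ref{cd}) and the Krichever--Novikov equation (\ref{kn}), see [SS], [MSS], [MS1] and [DeS]. For these three one may take the odd canonical densities, whose terms with the most derivatives are those of the potential $mKdV$ equation.

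We need one more term of (\ref{hess}) in a special case.

\begin{lemma}
Suppose a multiple $\phi$ of $\delta u$ satisfies $\phi_t=\phi_3+U\phi_1$, where $DU=\p\sigma$. For a law of order $n\ge3$ put $l=2n+1$. Then there are $\eta=2\kappa x+\eta_0(t)$ and a function $\zeta$ with $\p\zeta=2\kappa U+\eta_t+2\kappa\eta$, such that the coefficient of $\phi_{n-1}^2$ in $9\LL S/\lambda$ is equivalent to
\begin{equation}\label{c3}
lD\sigma+4\kappa\sigma+D\zeta+2\kappa\zeta+(\eta_t+2\kappa\eta)U .
\end{equation}
\end{lemma}

\pf Write $S\equiv\lambda(\phi_{n+1}^2-r_1\phi_n^2+r_2\phi_{n-1}^2-\cdots)$. By (\ref{rec}), $3r_1=lU+\eta$ and
\[9r_2=l\sigma+\tfrac12l(l-3)U^2+(l-2)\eta U+\mathrm{const}\cdot\p^2U+\zeta .\]
The next coefficient is equivalent to $Dr_2+2\kappa r_2-(l-3)U\p r_2$. Indeed, the omitted terms are multiples of $\p^5U$ and of $\p^ir_1\,\p^{3-i}U$, and these are exact. Substitution gives (\ref{c3}). \done

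\begin{lemma}
If (\ref{kn}), with an arbitrary function $a(u)$, has a law of order $n\ge2$, then $a^{(5)}=0$.
\end{lemma}

\pf Here $X=\p_x+e^v\p_u$, $\epsilon=-\frac12$, $b=ae^{-2v}$, $g=-a_ue^{-v}$ and $T=\p_t-ae^{-v}\p_u$. Call a density \emph{small} if it is equivalent to $\nu(t)v_1^2$ plus a Laurent polynomial in $e^v$ of degree at most $1$. Laws of order at most $1$ are small.

Suppose $\varrho$ has leading term $\lambda(t)v_2^2$ and $\LL\varrho$ is small. By (\ref{tab}),
\[\varrho\equiv\lambda\big(v_2^2+\tfrac14v_1^4-\tfrac53bv_1^2+\nu(t,x)v_1^2+q\big).\]
The coefficient of $v_1^3$ shows that $q$ is a Laurent polynomial in $e^v$ of degree at most $1$. We remove its $e^v$ term by subtracting an exact function. Let $q_0$ be its constant term. The coefficient of $e^vv_1^2$ gives $q_{0u}=\frac{10}9a^{(3)}$. The coefficient of $e^{2v}v_1$ in $\LL\varrho/\lambda$ is then $2a^{(4)}-q_{0uu}=\frac89a^{(4)}$, while the part free of $v_1$ has no term $e^{3v}$. Hence $a^{(5)}=0$. This settles $n=2$.

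For $n\ge3$, apply Lemma 1 with $\phi=\delta u/u_1$ and $U=3v_2-\frac32v_1^2+b$. Since $U$ is not exact, $\kappa=0$. The coefficient of $\phi_{n-1}^2$ on the right of (\ref{hess}) vanishes for $n>3$. For $n=3$ it is a multiple of $\gamma u_1\equiv-\rho_x$. This is a law of order at most $2$, so we may assume that it is small. By (\ref{c3}), $D\sigma$ is small. But $\sigma\equiv-\LL(xU)$ has leading term $\frac92v_2^2$, so the previous paragraph applies. \done

In the next lemma $b=b_1(t)v+b_2(t)v^2$ and $G=\frac16b_1v^3+\frac1{12}b_2v^4$. To the equation $v_t=v_3+bv_1$ we adjoin potentials $w$ and $z$ by
\begin{gather*}
\p w=v,\qquad Dw=v_2+G',\qquad \p z=v^2+p,\\
Dz=2vv_2-v_1^2+p_1v_1+\tfrac23b_1v^3+\tfrac12b_2v^4+\tfrac12b_1p_1z,
\end{gather*}
where $p=p_0(t)+p_1(t)w$, $b_2p_1=0$ and $p_t=\frac12b_1p_1p$. Formulas (\ref{tab}) remain valid with $y=(x,w,z)$. We also record that if $Dw=v_2+\frac13b_2v^3+\frac12b_1v^2+b_0v+\xi$, then for $\phi(t,x,w)$,
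\begin{multline}\label{phi}
\LL\phi\equiv(\tfrac12\phi_{www}+\tfrac13b_2\phi_w)v^3+(\tfrac32\phi_{wwx}+\tfrac12b_1\phi_w)v^2\\
+(\phi_{wxx}+b_0\phi_w)v+\phi_t+\xi\phi_w .
\end{multline}

\begin{lemma}
{\rm1.} Suppose $v_t=v_3+bv_1$ has a law of order $n\ge2$, which may involve $x,w,z$. Then either $b_t=0$, or $b=C(t-t_0)^{-1/2}v$ and $\dot\lambda\ne0$.

{\rm2.} Suppose $v_t=v_3+vv_1+e(t,x)$ has a law of order $n\ge2$, which may involve $x$ and the potential $w$ of $v$. Then $e_x=0$ and $\dot\lambda=0$.
\end{lemma}

In all cases the equation is equivalent to (\ref{gar}). For $b=t^{-1/2}v$, use the variables $-2t^{-1/2}$, $xt^{-1/2}$, $t^{1/2}v+\frac12x$.

\medskip
\pf 1. Assume $b_t\ne0$. Let $I_n$ be the densities of (\ref{gar}) with the coefficients frozen at time $t$. Thus $I_1=v_1^2-2G$, and for $n\ge2$ we can take $I_n=v_n^2-\frac{2n+1}3bv_{n-1}^2$ plus terms of lower order:
\begin{align*}
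I_2&=v_2^2-\tfrac53bv_1^2+\tfrac5{36}b_1^2v^4+\tfrac16b_1b_2v^5+\tfrac1{18}b_2^2v^6,\\
I_3&=v_3^2-\tfrac73bv_2^2+\tfrac76b_2v_1^4+\tfrac{35}{18}b^2v_1^2+(\mbox{order }0).
\end{align*}
The frozen flux of $I_1$ is $2v_1(v_3+bv_1)-(v_2+G')^2$. From it and the flux of $v^2$,
\begin{align*}
\LL(xI_1)&\equiv x\p_tI_1+3v_2^2-4bv_1^2+G'^2,\\
\LL(wI_1)&\equiv3vv_2^2-\tfrac{11}3b_2v^3v_1^2+\cdots,\\
\LL(xv^2)&\equiv3v_1^2-\tfrac23b_1v^3-\tfrac12b_2v^4,\\
\LL(wv^2)&\equiv3vv_1^2-\tfrac16(b_1v^4+b_2v^5).
\end{align*}
If $q'''=0$, then $Xq''-X''q$ is affine in $v$, and it vanishes only if $q\equiv\phi(t,x,w)$. This gives the forms of $\rho$ below. The derivations $\p_x$ and $W=\p_w+p_1x\p_z$ map laws to laws, and so does $\p_z$ when $p_1=0$.

\emph{Order 1.} Here $\rho\equiv\lambda I_1-\frac13\dot\lambda xv^2+\phi$, and $\LL\rho$ reduces to $X\Theta$ with $\Theta_z$ a function of $t$. The coefficient of $v^4$ gives $\dot b_2=0$. Let $b_2=0$. The coefficients of $v^3$ and $v^2$ are
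\[\tfrac12\phi_{www}=\tfrac13\lambda\dot b_1+\tfrac19\dot\lambda b_1,\qquad \tfrac32\phi_{wwx}+\tfrac12b_1\phi_w-\tfrac13\ddot\lambda x=\Theta_z .\]
So $\phi_{ww}=0$, and the remaining terms give $\phi_{wxt}=0$. Hence $\lambda b_1^3$ and $\ddot\lambda/b_1$ are constant.

\emph{Order 2.} Here $\rho\equiv\lambda I_2+\lambda_1I_1+(\nu+Bw)v^2+\phi$, where $\lambda_1,\nu$ are functions of $(t,x)$, $3\lambda_{1x}=-\dot\lambda$ and $9B=5\lambda\dot b_1+\dot\lambda b_1$. The coefficients of $v^2v_1^2$ and $v^6$ give
\[5\lambda\dot b_2+\dot\lambda b_2=0,\qquad b_2(6\lambda\dot b_2+\dot\lambda b_2)=0 .\]
If $b_2\ne0$, then $\dot\lambda=\dot b_2=0$. The coefficient of $v^5$ gives $B=\lambda\dot b_1$, so $b_t=0$, a contradiction. Thus $b_2=0$. The coefficient of $v^4$ is $\frac13Bb_1$, so $\lambda b_1^5$ is constant. Then $\rho_x$ is a law of order $1$, so $\dot\lambda b_1^3$ is constant. After a translation of $t$, $b_1$ is proportional to $t^{-1/2}$ and $\lambda$ to $t^{5/2}$.

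\emph{Order $n\ge3$.} Here $\rho\equiv\lambda I_n+\lambda_1I_{n-1}+\cdots$ with $3\p\lambda_1=-\dot\lambda$. If $\dot\lambda\ne0$, then $\rho_x$ is a law of order $n-1$ with leading coefficient $-\dot\lambda/3$. If $\lambda=1$, the next term of $\rho$ is $\nu I_{n-2}$, where $3\p\nu=\frac{2n+1}3b_t-\dot\lambda_1$. Then $\rho_z$ or $W\rho$ is a law of order $n-2$, with leading coefficient proportional to $\dot b_2$ or $\dot b_1$.

The second alternative cannot occur for $n=3$. Indeed, the case of order $1$ gives $\dot b_2=0$. If $b_2=0$, it also makes $\dot b_1b_1^3$ and $\dddot b_1/b_1$ constant, which is impossible. If $b_2\ne0$, the coefficient of $v^3v_1^2$ in $\LL\rho$ is $(\frac{35}9-\frac79\cdot\frac{11}3)b_2\dot b_1\ne0$.

So the descent reaches order $2$, and $b=Ct^{-1/2}v$. The second alternative would produce the leading coefficient $t^{-3/2}$, and no derivative of this is proportional to $t^{5/2}$. Hence $\dot\lambda\ne0$.

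2. For $n\ge3$, apply Lemma 1 to the equation for $w$, with $U=v$. It gives
\[3\kappa v^2+(le+\eta_t+2\kappa\eta)v+(2\dot\kappa+4\kappa^2)w\equiv0,\]
so $\kappa=e_x=0$. For $n=2$, the forcing does not affect the coefficients of $vv_1^2$ and $v^4$ used above. So $B=0$ and we may take $\lambda=1$. The coefficients of $v_1^2$ and $v^3$ give $\dot\lambda_1-\frac53e+3\nu_x=0$ and $\frac13\nu_x+\frac12\phi_{www}=0$. The coefficient of $v^2$ gives $\phi_{www}=0$, so $e_x=0$. \done

\section{The KdV property}

\begin{theorem}
For an equation (\ref{eq}) the following are equivalent.

{\rm1.} It has conservation laws of two distinct weights $\ge3$.

{\rm2.} It has conservation laws of three distinct weights.

{\rm3.} It has conservation laws of infinitely many weights.

\noindent In that case every weight $3,5,7,\dots$ occurs, unless the equation is linearizable or is point equivalent to
\begin{equation}\label{sq}
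z_t=z_{xxx}-\frac{3z_{xx}^2}{4z_x}+a(x)z_x+c_1z+c_0 .
\end{equation}
\end{theorem}

\begin{corollary}
Suppose (\ref{eq}) is not linearizable and has laws of weight $-1$ and of two other weights. Then it has exactly one law of each weight $5,7,9,\dots$ In particular {\rm(A)} is true.
\end{corollary}

The proof passes to potential equations, so we carry a symmetry $Y$ along. Either $Y=0$, or $Y=\p_u$ and neither $F$ nor the given densities involve $u$.

\begin{proposition}
Under {\rm(i)} one of the following holds.

{\rm(a)} There are $Y$-invariant laws of every order $n\ge1$.

{\rm(b)} $ds$ is exact, $Ys=0$, and the equation is point equivalent to a linear equation or to (\ref{sq}), with coefficients that may depend on $t$.

{\rm(c)} $X''=0$, $ds$ is not exact, and $\mu-\p\phi$ is a function of $t$ for some $Y$-invariant $\phi$.
\end{proposition}

The normal form can be chosen $Y$-invariant, so that $Yv=0$ and $[Y,X]=0$. This is clear except for the shift removing $B_2$ when $Z=\zeta Y\ne0$. In that case $(X\zeta)Y=-\frac23B_2X'$. If $B_2\ne0$, then $X'$ and $X''$ are multiples of $Y$, so $\epsilon=0$. Differentiation in $v$ gives $B_2Z=0$, which is absurd. So no shift is needed.

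If $X''=0$ and $ds$ is not exact, (c) follows from (\ref{two}). Sections 3.1--3.4 treat the other cases. Unless stated otherwise, $k,\kappa,\chi,\rho$ refer to the law of order $n_2$.

\subsection{The case $\epsilon=-\frac12$}

Here $X=P+Qe^v+Re^{-v}$ and $Z=-P$. The field $P$ commutes with $Q$ and $R$, and $H=-2J$ with $J=[Q,R]$. In sections 3.1 and 3.2, a subscript $j$ on $b,c,g,T$ denotes the coefficient of $e^{jv}$, which we call \emph{mode $j$}. Every formula has a \emph{mirror image} under $v\to-v$, which exchanges $Q$ and $R$.

By Proposition 4, $b$ has modes $0,\pm2$. By (\ref{two}), $c$ has only integer modes between $-2$ and $2$. Choose the gauge $\chi=-2b_0$. Then (\ref{e3}) gives $c_{\pm1}=0$ and
\[(4-k^2)c_2=-(1+\theta(k+1))Pb_2,\qquad k(kc_0-\kappa)=(1+\theta(k-1))Pb_0 .\]
Mode $3$ of (\ref{key}) is $(Pb_2+3(k+2)c_2)Q=0$. If $Q=0$, mode $2$ is $c_2P=0$. In both cases $c_2=Pb_2=0$, and the mirror image holds too. Modes $\pm1$ give $kc_0-\kappa=Pb_0$.

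If $n_2\ge3$, it follows that $Pb_0=0$. If $n_2=2$, then $n_1=1$, and mode $0$ of (\ref{e1}) for that law gives $c_0-2\kappa_1=Pb_0$. So $c$ is always a function of $t$. We rescale to get $c=0$, and put $\beta=Pb_0=-\kappa$.

Now (\ref{e1}) and (\ref{st2}) show that $g$ and $T$ have modes $0,\pm1,\pm3$, with
\begin{gather*}
g_3=\tfrac13Qb_2,\qquad g_1=Rb_2-Qb_0,\\
T_3=\tfrac13b_2Q,\qquad T_1=b_0Q-b_2R-2[Q,J].
\end{gather*}
Modes $1$ and $2$ of $[X,T]=gX'$ give $[Q,T_0]=(g_0-\beta)Q$ and
\begin{equation}\label{serre}
3[Q,[Q,J]]+2b_2J+(Qb_2)R+(Rb_2-3Qb_0)Q=0 .
\end{equation}
Mode $0$ of (\ref{key}) is $[P,T_0]=0$, whence $[P,D]=\beta\p-\beta P$. So for $n_2=2$, $Z\rho$ is a function of $t$ times a law of order at most $1$. It is therefore equivalent to $\nu(t)a_1$ plus modes $0,\pm1$.

By (\ref{tab}), $\CC\equiv(k+1)\LL a_1+\CC_0$, where
\begin{equation}\label{split}
\begin{aligned}
\LL a_1&\equiv(2XX'b_0-Hb-3Xg_0)v_1+Tb+gb'-bXb,\\
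\CC_0&\equiv(2XX'b_0+2Hb_0-3Hb)v_1-2Tb_0-2bXb_0-3Hg,
\end{aligned}
\end{equation}
apart from constant multiples of $\beta v_1^2$. Eliminate $v_1$ by $\Theta'v_1\equiv-X\Theta$. The two lines of (\ref{split}) then have the same mode $3$, and (\ref{c2}) makes it vanish:
\begin{equation}\label{m3}
Q^3b_0+QJb_2+2[Q,J]b_2+\tfrac83b_2Qb_0=0 .
\end{equation}

\emph{Removal of $\beta$.} Suppose $\beta\ne0$, and first let $Q,R$ be independent. Then $ds$ is not exact, so the gauge is fixed up to a function of $t$, and $\beta$ is not affected by shifts. After a shift and possibly a mirror image, there are two cases, with $u$ a first integral of $P$ and $\phi=\phi(t,u)\ne0$.

If $Q=\p_u$ and $R=\phi P$, the mirror of (\ref{m3}) gives $b_{-2}=0$. The mirror of (\ref{serre}) then gives $\beta=0$.

If $Q=\p_u+\phi P$ and $R=\p_u-\phi P$, put $E=b_2-b_{-2}$. Then (\ref{serre}) and its mirror give $2\p_ub_2=3Qb_0$, $E_u=3\beta\phi$ and $(E\phi^2)_u=0$. So $E$ is a nonzero multiple of $(u-u_0)^{2/3}$. But (\ref{m3}) says that both $-\frac29b_{\pm2}$ satisfy $\wp_{uuu}=12\wp\wp_u$. They are therefore meromorphic in $u$, a contradiction.

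So $Q,R$ are dependent. Then $ds$ is exact, with $Ps=1$ and $Qs=Rs=0$. Replace $D$ by $D-\beta s\p$ and rescale. Now $Pb=0$ and $\chi=-2b_0+\kappa s$. This adds $\kappa a_1$ to $\CC$, which must cancel the multiple of $a_1$ on the right of (\ref{c2}).

Thus we may assume $[P,D]=0$, and then modes $\pm2,\pm3$ of $(k+1)\LL a_1+\CC_0$ vanish. All this persists under shifts by first integrals of $P$. By parity of the modes, such shifts do not change $T_0$. When $g_0=0$, modes $\pm2$ give
\begin{equation}\label{m2}
T_0b_{\pm2}=0 .
\end{equation}

\emph{$P$ and $Y$ are independent.} Then $b_{\pm2}$ and $g_0$ are functions of $t$, and $J=0$. By (\ref{serre}), $b_0$ is a function of $t$ as well. A shift and a change of gauge remove $g_0$ and $b_0$. By (\ref{m2}), $v$ satisfies (\ref{exp}), and (a) holds.

\emph{$P$ and $Y$ span a line field.} Let $u$ be a first integral of this line field. Up to a shift and a mirror image there are two cases.

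If $Qu=Ru=1$, then $[Q,T_0]=g_0Q$ and $[R,T_0]=-g_0R$ give $g_0=0$, and we may assume $T_0u=0$. From (\ref{serre}) and (\ref{m3}),
\[2\p_ub_{\pm2}=3\p_ub_0,\qquad \p_u^3b_0+\tfrac83b_{\pm2}\p_ub_0=0 .\]
If $\p_ub_0=0$, then $v$ satisfies (\ref{exp}). Otherwise $b_2=b_{-2}=-\frac92\wp$, and $u$ satisfies (\ref{cd}). Here and below we drop terms $\nu(t)\p$ from $D$.

If $Ru=0$, we choose $u$ with $T_0u=0$ and shift so that $Qu=1$. Then $g_0=\p_ub_0=0$ and
\[Du=u_3-\tfrac32u_2^2/u_1+\tfrac13b_2(u)u_1^3-b_{-2}(u)/u_1 .\]
By the chain rule for the Schwarzian derivative, a change of $u$ removes $b_2$. This gives (\ref{kn}) with $a=b_{-2}$. If $R=0$, then $a^{(5)}=0$ by Lemma 2. If $R\ne0$, write $Q=\p_u$ and $R=E\p_w$. Then (\ref{serre}) gives $E_{uuu}=0$, and its mirror integrates to
\begin{equation}\label{quart}
\tfrac13b_{-2}=EE_{ww}-\tfrac12E_w^2+C(t,w)E^2 .
\end{equation}
So again $a^{(5)}=0$. In all these cases (a) holds.

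\subsection{Flows of curves on a surface}

We now treat $\epsilon=-\frac12$, $P=Y=0$, under (i) or (ii), and show that there are laws of every order $n\ge1$.

Choose coordinates and $v$ so that $Q=\p_u$ and $R=E\p_w$. Put $p=E_u/E$ and $K=-Rp$, so that $J=pR$. Then $Q,R$ is a null frame of the metric $du\,dw/E$. On a tensor component of spin $j$, the covariant derivatives are $\nabla=Q+jp$ and $\nb=R$. They raise and lower the spin by one, and $[\nabla,\nb]=jK$. In terms of the geodesic curvature $\varkappa=v_1-pe^v$, the flow is
\begin{equation}\label{flow}
Dy=X'\p\varkappa-\tfrac12X\varkappa^2+\hat T,\qquad \hat T'=\hat bX',
\end{equation}
where $\hat b=b+3(p_u+\frac12p^2)e^{2v}-K$. For $\Phi$ of spin $0$,
\begin{equation}\label{id}
\p(\Phi\varkappa-e^v\nabla\Phi+e^{-v}\nb\Phi)=\Phi\,\p\varkappa-e^{2v}\nabla^2\Phi+e^{-2v}\nb^2\Phi .
\end{equation}

We first extend the results of section 3.1 to hypothesis (ii). The law of weight $-1$ is a 1-form on the $y$ plane. Let $\Omega$ be its exterior derivative on $(t,y)$ space, and let $\Phi=\Omega(X',X)\ne0$. Then $\Omega(Dy,X)\equiv0$. By (\ref{id}), $e^{2v}\nabla^2\Phi-e^{-2v}\nb^2\Phi+\Omega(\hat T,X)$ has only the modes $\pm1$. Applying $\p_v^2-1$, we get
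\begin{gather}
\hat b=3\alpha e^{2v}+N+3\bar\alpha e^{-2v},\label{bhat}\\
\nabla^2\Phi+2\alpha\Phi=0,\qquad \nb^2\Phi+2\bar\alpha\Phi=0.\label{Phi}
\end{gather}
The $Q$ component of (\ref{key}) shows that $(\p_v+k)(\p_v+2)c$ has only the modes $1,0,-1,-3$. Together with the mirror image, this leaves only the modes $0,\pm1$ in $c$. In the gauge $\chi=-2b_0$, modes $0$ and $1$ of (\ref{key}) give $(k-1)c_{\pm1}=0$ and $kc_0=\kappa$. So we may take $c=0$, and (\ref{serre}) follows. For $n\ge2$ we obtain (\ref{m3}) as before. For $n=1$, $\rho/\lambda$ is $-\frac23a_1$ plus modes $\pm1$, and (\ref{m3}) is mode $3$ of $\LL\rho\equiv0$.

Under either hypothesis $T_0$ preserves the null directions. So we may assume that $T_0=\p_t$, $g_0=0$ and $E_t=0$. Define $\alpha,N,\bar\alpha$, of spins $2,0,-2$, by (\ref{bhat}). Then
\[\hat T=\p_t+(\alpha e^{3v}+Ne^v-3\bar\alpha e^{-v})Q+(\bar\alpha e^{-3v}+Ne^{-v}-3\alpha e^v)R .\]
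With $M=b_0=N+K$, equations (\ref{serre}) and (\ref{m3}) become
\begin{equation}\label{sys}
\nabla\alpha=0,\qquad \nb\alpha=\nabla N,\qquad \nabla^3M+8\alpha\nabla M=0,
\end{equation}
together with their mirror images. Under (i), $\alpha$ and $\bar\alpha$ are independent of $t$ by (\ref{m2}). Under (ii) this follows from (\ref{Phi}), since modes $\pm1$ of $\Omega(Dy,X)\equiv0$ give $\Phi_t=0$. So we may also take $N_t=0$.

\emph{Claim: $\{K,N\}=0$, where $\{A,B\}=\nabla A\,\nb B-\nb A\,\nabla B$.} Under (i), mode $1$ of the two lines of (\ref{split}) is
\begin{gather*}
2[R,J]b_2-2[Q,J]M-R(Q^2M+Jb_2)-\tfrac83Q(b_2b_{-2}),\\
4[Q,J]M+6J(Rb_2-QM)-R(Q^2M+3Jb_2)-2Q(M^2).
\end{gather*}
By (\ref{serre}), $Rb_2=3QM$ and $Rb_{-2}=0$. So these expressions and their mirror images are the components of the 1-forms
\begin{gather*}
-3K\,dM-d(RQM+2pRM+\tfrac83b_2b_{-2}),\\
9K\,dM-d(RQM-4pRM+2M^2).
\end{gather*}
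Hence $(k-2)K\,dM$ is closed. As $k\ne2$, the claim follows.

Under (ii) we use $\nabla^2N=2K\alpha$, which follows from (\ref{sys}), and the identity $\nb^2\nabla^2A-\nabla^2\nb^2A=\{K,A\}$ for functions $A$. Taking $A=N$ gives
\begin{equation}\label{kill}
2(\alpha\nb^2K-\bar\alpha\nabla^2K)=5\{K,N\}.
\end{equation}
Taking $A=\Phi$ gives $\{K+4N,\Phi\}=0$. If $\Phi$ is constant, then $\alpha=\bar\alpha=0$ and $N$ is constant. Otherwise $K+4N=\phi(\Phi)$, and the left side of (\ref{kill}) is $2\phi_{\Phi\Phi}(\alpha(\nb\Phi)^2-\bar\alpha(\nabla\Phi)^2)$. By (\ref{sys}), $\nabla^3\phi+2\alpha\nabla\phi=0$, which gives $6\Phi\phi_{\Phi\Phi}\alpha=\phi_{\Phi\Phi\Phi}(\nabla\Phi)^2$. This holds also when $\nabla\Phi=0$, because then $\alpha=0$. With the mirror image, it shows that the left side of (\ref{kill}) vanishes. The claim is proved.

If $M$ is constant, then $Rb_{\pm2}=0$. So $u$ satisfies (\ref{kn}) as in section 3.1, and $a^{(5)}=0$ by (\ref{quart}). Otherwise $N=N(M)$. We write $N_j$ for its $j$th derivative.

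Neither $\nabla M$ nor $\nb M$ vanishes. Indeed, if $\nabla M=0$, apply $\nabla$ to the mirror of the last equation (\ref{sys}). This gives $3K\nb^2M=(9N_1-1)(\nb M)^2$. Applying $\nabla$ again gives $K=0$, so $N_1=1$, a contradiction.

Now $\nabla^2N=2K\alpha$ and its derivative give
\begin{equation}\label{lin}
\begin{aligned}
N_1\nabla^2M+N_2(\nabla M)^2&=2K\alpha,\\
3N_2\nabla^2M+N_3(\nabla M)^2&=(2+6N_1)\alpha .
\end{aligned}
\end{equation}
If these two linear equations are independent, then
\begin{equation}\label{rot}
\nabla^2M=A(M)(\nabla M)^2,\qquad \alpha=B(M)(\nabla M)^2,
\end{equation}
with the same $A$ and $B$ in the mirror image.

The same is true if $N_1=0$. In that case $\alpha=\bar\alpha=0$, and the pair $\nabla^2K$, $L=\nabla\nb K-\frac12K^2$ satisfies the first two equations (\ref{sys}) in place of $\alpha,N$. So (\ref{kill}) gives $L=L(K)$, and then $(2K-L_K)\nabla^2K=L_{KK}(\nabla K)^2$. Here $L_K=2K$ is impossible, so (\ref{rot}) holds.

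Given (\ref{rot}), choose a nonconstant $r(M)$ with $\nabla^2r=\nb^2r=0$. Then $(\nb r)Q-(\nabla r)R$ is a Killing field that preserves $N,\alpha,\bar\alpha$, and hence the flow (\ref{flow}). In a frame invariant under this field, the last case of section 3.1 applies and gives (\ref{exp}) or (\ref{cd}).

Finally let the equations (\ref{lin}) be dependent, with $N_1\ne0$. Then $M_{NNN}=0$ and $M_N^2+3M_N=-3M_{NN}(M-N)$. The quadratic terms give $M_{NN}=0$, so $M_N=-3$. Adding a constant to $N$, we may assume $K=-4N$. For this case we construct a Lax pair.

Take a bundle with frame $e_0,e_+,e_-$, of spins $0,1,-1$, and a parameter $\Lambda$. Define a connection by
\[\nabla e_0=e_+,\qquad \nabla e_+=-2\alpha e_0,\qquad \nabla e_-=(\Lambda-3N)e_0\]
and the mirror images. Its curvature $\Phi$ satisfies $\Phi e_0=0$ and
\begin{align*}
\Phi e_+&=-(\nabla N)e_0+(\Lambda+N)e_++2\alpha e_-,\\
\Phi e_-&=(\nb N)e_0-2\bar\alpha e_+-(\Lambda+N)e_- .
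\end{align*}
Using $\nabla^2N=-8N\alpha$, we find $(\nabla\Phi)e_0=-\Phi e_+$, $(\nabla\Phi)e_+=0$ and
\[(\nabla\Phi)e_-=\big(\nabla\nb N+4\alpha\bar\alpha-(\Lambda+N)(\Lambda-3N)\big)e_0-(\nb N)e_+-(\nabla N)e_- .\]
Differentiate once more and use $\nabla^2\nb N=-8\alpha\nb N-12N\nabla N$. The result is that $\Phi$ satisfies (\ref{Phi}).

Identity (\ref{id}) holds for this $\Phi$, since $[\Phi,\Phi]=0$. The curvature evaluated on $(Dy,X)$ is $2\Phi(\p\varkappa+2\alpha e^{2v}-2\bar\alpha e^{-2v})$, so it is a covariant $\p$-derivative. Hence the covariant derivative along $D$ can be corrected to commute with the one along $\p$. In the frame $e_0$, $e^ve_+\pm e^{-v}e_-$, the spatial part of this Lax pair is
\[\p\phi_0=\phi_1,\qquad \p\phi_1=(\zeta^2+U_1)\phi_0+\varkappa\phi_2,\qquad \p\phi_2=U_2\phi_0+\varkappa\phi_1,\]
where $\zeta^2=2\Lambda$ and $U_1,U_2$ have order $0$.

The leading eigenvalues $\zeta,-\zeta,0$ are distinct. By formal diagonalization [DrS], the coefficients of $\phi_1/\phi_0=\zeta+\cdots$ are local conserved densities. The coefficient of $\zeta^{1-2n}$ is a polynomial in $v_1,v_2,\dots$ with at most $2n$ derivatives in each term. Its quadratic part with $2n$ derivatives is equivalent to $\frac12v_1\p^{2n-2}v_1$. So it is a law of order $n$.

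\subsection{The case $\epsilon=0$, $Z\ne0$}

From now on a subscript $j$ on $b,c,\xi,\tau$ denotes the coefficient of $v^j$. Here $X=P+vQ+v^2\p_z$, where $\p_z=\frac12Z$ commutes with $P$ and $Q$, and $b$ is quadratic in $v$. With $\vartheta=2+2\theta(k+1)$, equation (\ref{e3}) reads
\begin{equation}\label{e30}
c''+(k+1)Xb_2=\vartheta b_z+2\theta\chi_z .
\end{equation}

\medskip\noindent
\emph{1. $Q$ is a multiple of $\p_z$.} After a shift, $X=\p_x+v^2\p_z$ with $x=s$. In the gauge $Dx=0$ we have $c=0$ and $T=\p_t+\tau\p_z$, where $\tau'=2vb$ and $2vg=X\tau$. From (\ref{e30}), $b_{2z}=b_{1z}=0$. Then (\ref{e1}) gives
\[\tau_{0x}=b_{1x}=0,\qquad 4\chi_z=2b_{0z}-b_{2x},\qquad 2\chi_x-2\kappa=\tau_{0z}-b_{0x}.\]
By (\ref{e30}), $b_{0z}=\frac38b_{2x}$ for a law of order $2$, and $b_{0z}=\frac{4k+5}{4k+14}b_{2x}$ for a law of order at least $3$. For a law of order $1$, (\ref{e1}) gives $b_{0z}=\frac18b_{2x}$. These ratios are all distinct, so $b_{0z}=b_{2x}=0$. Then $\chi_z=\tau_{0zz}=0$. An affine change of $z$ and a scaling of $v$ give $\tau_0=0$ and $g=\frac12b_{0x}v$.

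If $b'=0$, the equation for $z$ has the form (\ref{sq}). When $Yx=0$ we have (b). When $Yx\ne0$, the symmetry forces $b_{0xx}=0$. Then suitable multiples of the $v_n^2$ are conserved, and (a) holds.

If $b'\ne0$, we claim that $b_{0xx}=0$. For $n_2\ge3$ this follows from
\[\CC\equiv\big((k+1)\dot b_1+b_1(\kappa-\tfrac{k+2}2b_{0x})\big)v-\tfrac12b_2b_{0x}v^2 .\]
Otherwise $n_1=1$. Adding an exact function, we make its $q$ independent of $z$. By (\ref{e1}), the coefficient of $v^2$ in $q_x$ is $-\frac23(b_{0x}+\kappa_1)$. Let $j$ be the degree of $b$. After $v_1$ is eliminated, the coefficient of $v^{j+2}$ in the conservation condition says that $(\frac j2-\frac23(j+1))b_{0x}$ is a function of $t$. This proves the claim.

After a rescaling, Lemma 3 applies. If $b_t=0$, then (a) holds. Otherwise $\kappa\ne0$, so $r_1$ involves $x$. The invariance of the law then forces $Yx=0$, and (a) holds again.

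\medskip\noindent
\emph{2. $Q$ and $\p_z$ are independent.} After a shift, $X=v\p_w+(v^2+p(t,w))\p_z$. Write $T=\p_t+\xi\p_w+\tau\p_z$. Equations (\ref{st2}) and (\ref{e1}) become $\xi'=b$, $\tau'=2vb-vp_{ww}$, $g=X\xi-cv$, and
\begin{gather}
X\tau-2vX\xi-\xi p_w-p_t=(p-v^2)c,\label{s1}\\
\xi_w+2v\xi_z-X\chi+\kappa=(k+1)c+vc'.\label{s2}
\end{gather}
By (\ref{e30}), $c$ is a polynomial in $v$ of degree at most $4$. We compare coefficients in (\ref{s1}) and (\ref{s2}) from the top.

First $b_{2z}=6c_4$ and $\frac23b_{2z}=(k+5)c_4$, so both vanish. Next $b_{1z}=3(k+2)c_3$ and $b_{2w}=-6(k+1)c_3$, and (\ref{e30}) forces $c_3=0$. In a gauge with $c_2=0$ we get $b_{1w}=-3b_{0z}$ and $\chi_z=\frac12b_{0z}$, and (\ref{e30}) forces $b_{0z}=0$. So $b_1$ and $b_2$ are functions of $t$. The next coefficients show that $c_{1z}=0$, so we may also take $c_1=0$. With $e=\xi_{0z}$, the remaining equations are
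\begin{equation}\label{rest}
\begin{gathered}
b_{0w}+\tfrac12p_{www}+\tfrac13b_2p_w+2e=0,\qquad \chi_w=b_{0w}+2e,\\
(k+1)c=\xi_{0w}+\kappa,\qquad \tau_{0z}=2\xi_{0w}+\tfrac12b_1p_w-c,\\
\tau_{0w}=2pe+b_0p_w,\qquad p(\tau_{0z}-c)=\xi_0p_w+p_t .
\end{gathered}
\end{equation}
They imply that $e_z=0$, that $(2k+1)c_w=-\frac12b_1p_{ww}$, and that $c_z$ is a function of $t$.

We show that $c$ is a function of $t$. For $n_1\ge2$ this follows from (\ref{two}). For $n_1=1$, (\ref{two}) lets us modify $q$ by an exact function so that $\frac32q_z-(k-\frac12)c$ is a function of $t$. The coefficient of $z^3$ in the conservation condition for this law is $\frac23(k-\frac12)(k+1)c_z^2$. It must be exact, so $c_z=0$. Then $e=e(t)$ and $ep_w=0$.

Suppose $c_w\ne0$. Then $b_1p_{ww}\ne0$ and $e=0$, so a function of $t$ times $\p_z$ is a symmetry. Hence a multiple $\phi(t,w)$ of $q_z$ is conserved. The coefficient of $v^2$ in (\ref{phi}) gives $\phi_{ww}=0$. So $c$ is affine in $w$, and $p$ and $\xi_0$ are quadratic. The $w^3$ term of the last equation (\ref{rest}) gives $(k+2)c_wp_{ww}=0$, a contradiction.

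We may now assume $c=\kappa=0$ and $\xi_0=e(t)z$, with $ep_w=b_1p_{ww}=0$.

\emph{Suppose $e\ne0$.} Then $p$ is constant, $b_0=-2ew$, $g=e(p-v^2)$ and $\chi=\chi(t)$. (The dispersive Hunter--Saxton equation [AA] has this form.) By (\ref{phi}),
\[\CC\equiv-2(k+1)e^2\big(z+\tfrac{b_2}{3e}v^3\big)+\nu_1(t)w+\nu_0(t).\]
This is not exact. So $n_2=2$ and $\rho_z\equiv-\frac29\CC$, where we take $\lambda=1$. We have $[\p_z,D]=e\p_w$ and $[\p_w,D]=-2e\p+4ep\,\p_z$. Hence
\[\LL\rho_z\equiv-e\rho_w,\qquad \LL\rho_w\equiv-4ep\rho_z .\]
Since $\rho_w$ has no term $v_1^3$, the first relation gives $b_2=0$. It then gives
\[\rho_w\equiv\tfrac{10}3e\big(v_1^2+\tfrac23ewv^2-\tfrac29b_1v^3\big)+(\mbox{affine in }w,z).\]
By (\ref{tab}), the coefficient of $vv_1^2$ in $\LL\rho_w$ is $-\frac{40}3e^2$. This contradicts the second relation.

So $e=0$, and $Dw=w_3+\frac13b_2w_1^3+\frac12b_1w_1^2+b_0w_1$, where $w_j=\p^jw$. For $n_2=2$, $Z\rho$ is a multiple of a law of order $0$, hence quadratic in $v$. So the coefficient of $v^3$ in (\ref{c2}) gives
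\[b_{0www}+\tfrac83b_2b_{0w}=0 .\]
Combine this with (\ref{rest}). If $b_1\ne0$, we get $p_{ww}=b_2p_w=b_{0w}=0$. If $b_1=0$, then $p_t=0$, and $\dot b_2\ne0$ implies $p_w=b_{0w}=0$. In these two cases Lemma 3 applies with $\dot\lambda=0$, so $v$ satisfies (\ref{gar}).

If $b_1=\dot b_2=0$, then $w$ satisfies (\ref{gar}) or, up to scale, (\ref{exp}). The resulting laws are invariant if $Yw=0$. If $Yw\ne0$, then $[Y,X]=0$ gives $p_w=0$, and $v$ satisfies (\ref{gar}). So (a) holds.

\subsection{The case $X''=0$, $ds$ exact}

Put $x=s$ and choose $w$ with $X'w=1$. After a shift $v=w_x$, and by Proposition 4 the equation is
\[w_t=w_{xxx}+\tfrac13b_2(t)v^3+\tfrac12b_1(t,x)v^2+b_0(t,x,w)v+\xi(t,x,w).\]
Each of the two laws has $\chi_w=b_{0w}$ and $\chi_x=\xi_w+\kappa$. We expand (\ref{hess}) in $\delta w$ instead of $\psi$. For $n\ge1$ this gives $\frac32r_1=h$ and
\begin{equation}\label{semi}
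(k+1)\LL b+\LL\chi+b\,\p\chi\equiv\tfrac34\delta_{n1}\gamma b'/\lambda .
\end{equation}
For $n=1$ the density is $\lambda\big(v_1^2-\frac16b_2v^4-\frac13b_1v^3-(b_0+\frac23\chi)v^2+q_0\big)$, with $q_0=q_0(t,x,w)$. We evaluate (\ref{semi}) by (\ref{phi}), and make affine changes of $w$ freely.

\medskip\noindent
\emph{1. $b_1=b_2=0$.} The terms $v^3,v^2$ give $b_{www}=b_{wwx}=0$. Write $\xi_w=b_x+r(t,x)$, and let $\xi_0$ be the value of $\xi$ at $w=0$.

If $b_{ww}\ne0$, take $b=w^2+\beta(t,x)$. Then $\xi_0=0$ and $(k+2)(\beta_x+2r)+r+\kappa=0$ for both laws. So $r$ and $\beta_x$ are functions of $t$. After a rescaling, Lemma 3 shows that $w$ satisfies $mKdV$.

If $b_{ww}=0$ and $b_w\ne0$, the $w^2$ term gives $b_{wx}=0$, so we may take $b=w$. Then $(k+3)r+\kappa=0$. The change $w\to w-r(t)x$ and a rescaling remove $r$. By Lemma 3 we obtain $KdV$, with $\kappa=0$.

If $b_w=0$, the equation is linear.

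\medskip\noindent
\emph{2. $b_2=0$, $b_1\ne0$.} For $n\ge2$ the terms $v^3,v^2$ give $b_{0ww}=0$ and $(k+4)b_{0w}=(k+1)b_{1x}$. For $n=1$ the coefficient of $v^2$ on the right of (\ref{semi}) is $-\frac34b_1(b_{1x}+\frac53b_{0w})$, which leads to $b_{0w}=0$. With two laws we get $b_{0w}=b_{1x}=0$, so we may take $b=v$. Then (\ref{semi}) gives $\chi_{xx}=0$, and
\[v_t=v_3+vv_1+r(t)v+e(t,x).\]
As in case 1, we obtain the potential $KdV$ equation, with $\kappa=0$.

\medskip\noindent
\emph{3. $b_2\ne0$.} Take $b_2=-\frac32$ and $b_1=0$. The term $v^3$ gives $b_0=\beta+\beta_+e^{2w}+\beta_-e^{-2w}$. Write $\xi_w=(b_0-\beta)_x+r(t,x)$. For $n\ge2$ the term $v^2$ gives
\[(k+4)\p_x\beta_\pm=0,\qquad (k+1)(\beta_x+2r)+r+\kappa=0 .\]
For $n=1$ we have $\gamma b'\equiv3\rho_x$, and the term $v^2$ gives $r=0$. So $r$ and $\beta_x$ are functions of $t$. Rescale so that $\beta=0$ and $\xi=rw+\xi_0(t,x)$. The rest of (\ref{semi}) is
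\[-3(k+1)\xi_{0xx}=\p_w\big[(k+2)(b_{0t}+\xi b_{0w})+(r+\kappa)b_0\big].\]
If $b_0\ne0$, this gives $r=\kappa=\xi_{0x}=0$, and $b_{0t}=0$ once $\xi_0$ is removed. If $b_0=0$, then $\xi_{0xx}=0$. After an affine change of $v$, Lemma 3 gives $r=\xi_{0x}=0$. In both cases $w$ satisfies (\ref{exp}).

\medskip
It remains to check invariance. The point symmetries fixing $t$ of these nonlinear equations are translations, together with the Galilean symmetry for $KdV$ and potential $KdV$. Translations preserve the standard densities. In the two $KdV$ cases $r_1-\frac23(k+2)w$, respectively $r_1-\frac23(k+1)v$, is a function of $t$. Since $Yr_1=0$, $Y$ has no Galilean part. So (a) holds.

In the linear case we have (b) if $Yx=0$. If $Yx\ne0$, choose $w$ with $Yw=0$. The symmetry forces $b_{xx}=\xi_x=0$. Then suitable multiples of the $(\p^jw)^2$ are conserved, and (a) holds. This completes the proof of Proposition 5.

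\subsection{Proofs of the Theorem and the Corollary}

\noindent\emph{Proof of the Theorem.} It is enough to derive the third statement and the last assertion from (i), and also from (ii) together with a law of weight $1$.

We first describe the passage to a potential. If $X''=0$, take for $x$ a first integral of $X'$, so that $f=f(x,u)$. Let $h(t,x,u)\,dx$ be a law of weight $-1$, and define $U$ by $U_x=h$. Then $U$ satisfies an equation of the form (\ref{eq}), possibly involving $t$, with the same $ds$ and with the symmetry $Y=\p_U$. Each law of positive weight lifts to a $Y$-invariant law whose weight is larger by $2$. Conversely, a $Y$-invariant law has a density independent of $U$, and its flux is then $\nu(t)U$ plus terms independent of $U$. After a multiple of $h$ is subtracted, it is a law of (\ref{eq}).

Under (i), apply Proposition 5 with $Y=0$. Under (ii), section 3.2 settles the case $\epsilon\ne0$. If $\epsilon=0$, then $X''=0$. The potential equation has two laws of distinct weights $\ge3$, and we apply Proposition 5 to it.

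If the outcome is (c), then a function of $t$ times $ds$ is a law of weight $-1$ of (\ref{eq}). We form the potential equation with this law instead. On it $ds$ is exact, so the outcome is (a) or (b). Outcome (a) gives every weight $3,5,7,\dots$

Consider outcome (b). If $Y\ne0$, there are two possibilities. Either $Y=\phi(t,s)\p_w$ and $\p(w/\phi)$ satisfies a linear equation, or $Y$ is a multiple of $\p_z$ and $v$ does. Both are functions of $(t,x,u)$, so (\ref{eq}) is linearizable.

Since (\ref{eq}) does not involve $t$, its normal form can be constructed without $t$, and the later changes of $s,w,z$ were affine. So (\ref{eq}) is either $w_t=Aw+\phi(s)$, or it is (\ref{sq}) and $v=\sqrt{z_x}$ satisfies $v_t=Av$. Here $A$ is a third order linear operator independent of $t$. The homogeneous equation has a nontrivial quadratic conserved density $S$. In the first case, by (\ref{hess}), we take the second variation of a given law along a fixed solution. In the second we take $e^{-c_1t}v^2$. As $A$ maps solutions to solutions, the densities $S(A^jw_t)$, or $S(A^jv)$, are conserved. Their weights increase with $j$. \done

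\noindent\emph{Proof of the Corollary.} By Proposition 2, (\ref{sq}) has no law of weight $-1$. So every weight $\ge3$ occurs. Take two laws of the same order $n\ge2$, with data $\kappa,\chi$ and $\tilde\kappa,\tilde\chi$. If $\kappa=\tilde\kappa$, a nontrivial linear combination of them has lower weight.

Suppose $\kappa\ne\tilde\kappa$. By (\ref{e1}), $X(\chi-\tilde\chi)=\kappa-\tilde\kappa$, so $ds$ is exact. Applying $Z=0$ to $s$ gives $\epsilon=0$. So the equation is one of the nonlinear models of section 3.4. The difference of the two relations (\ref{semi}) is $(\kappa-\tilde\kappa)b\equiv0$. But $b$ is exact only for potential $KdV$, and there $\kappa=\tilde\kappa=0$ by Lemma 3. \done

\section{Examples}

Each of the following equations has laws of exactly two weights, both $\ge1$. Neither is linearizable, because a linear equation has laws of weight $-1$. So (B) is false, and both criteria of Theorem 1 are sharp.

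\subsection{An equation with weights $1$ and $3$}

Consider
\[u_t=u_{xxx}+u_x^4 .\]
With $v=u_x$ it is in normal form, with $\epsilon=0$ and $b=4v^3$. The momentum and the energy of $v_t=v_3+4v^3v_1$ give the densities $u_x^2$ and $u_{xx}^2-\frac25u_x^5$, of weights $1$ and $3$. Since $b'''\ne0$, Proposition 4 excludes every weight $\ge5$. Theorem 1 then excludes the weight $-1$.

\subsection{An equation with weights $1$ and $5$}

Consider
\[u_t=u_xu_{xxx}-\tfrac34u_{xx}^2 .\]
Put $p=u_x$ and $q=u_{xxx}$. Then $p_t=pp_{xxx}-\frac12p_xp_{xx}$ and $q_t=pq_{xxx}+\frac32p_xq_{xx}-\frac12qq_x$. Hence
\[D_t(q^2)=D_x\big(2pqq_{xx}-pq_x^2+p_xqq_x-\tfrac23q^3\big),\]
and, modulo total $x$ derivatives,
\[D_t(p^a)\equiv\tfrac14a(a-1)(2a+1)p^{a-2}p_x^3 .\]
So $u_x^{-1/2}$ and $u_{xxx}^2$ are conserved densities, of weights $1$ and $5$. The case $a=-\frac13$ shows that $\mu\,ds\equiv\frac1{27}p^{-7/3}p_x^3\,dx$, so $C_3\ne0$. By Proposition 3 there is no other weight $\ge3$, and no law of weight $-1$.

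\section*{References}

\noindent[AA] A. Ai and O.-N. Avadanei, \emph{Well-posedness for the dispersive Hunter--Saxton equation}, arXiv:2105.01221.

\medskip\noindent[DeS] D. K. Demskoi and V. V. Sokolov, \emph{On recursion operators for elliptic models}, arXiv:nlin/0607071.

\medskip\noindent[DrS] V. G. Drinfeld and V. V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\medskip\noindent[F] K. Foltinek, \emph{Third-order scalar evolution equations with conservation laws}, Selecta Math. \textbf{8} (2002), 201--235.

\medskip\noindent[MGK] R. M. Miura, C. S. Gardner and M. D. Kruskal, \emph{Korteweg--de Vries equation and generalizations II}, J. Math. Phys. \textbf{9} (1968), 1204--1209.

\medskip\noindent[MS1] A. G. Meshkov and V. V. Sokolov, \emph{Integrable evolution equations with constant separant}, arXiv:1302.6010.

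\medskip\noindent[MS2] A. G. Meshkov and V. V. Sokolov, \emph{Integrable evolution Hamiltonian equations of the third order with the Hamiltonian operator $D_x$}, arXiv:1401.6844.

\medskip\noindent[MSS] A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, \emph{The symmetry approach to classification of integrable equations}, in What is integrability?, Springer, Berlin (1991), 115--184.

\medskip\noindent[PS] R. O. Popovych and A. Sergyeyev, \emph{Conservation laws and normal forms of evolution equations}, arXiv:1003.1648.

\medskip\noindent[SS] S. I. Svinolupov and V. V. Sokolov, \emph{Evolution equations with nontrivial conservation laws}, Funct. Anal. Appl. \textbf{16} no.~4 (1982).

\medskip\noindent[W] S. H. Wang, \emph{Conservation laws for a class of third order evolutionary differential systems}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4055--4073. The conjecture is taken from the preprint arXiv:math/9909086.

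\medskip\noindent[WE] H. D. Wahlquist and F. B. Estabrook, \emph{Prolongation structures of nonlinear evolution equations}, J. Math. Phys. \textbf{16} (1975), 1--7.

\end{document}
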